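# Path averaging is order-optimal: a short proof without canonical paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénézit, Dimakis, Thiran and Vetterli proved that averaging along random routes has consensus cost $O(n)$ on the $n$-node torus grid and on random geometric graphs. We prove both results by one short, self-contained argument. Each node shares a route often enough with a weighted majority of the other nodes, and the remaining pairs are too few to carry all the variance.

## 1. The theorem

### The algorithm

We describe both networks at once. There are $n$ nodes, placed in $m^2$ boxes indexed by the torus $\mathbb Z_m^2$. Each box contains between $A$ and $B$ nodes, where $A>0$. Node $i$ holds a real number $x_i$, and $n_i$ denotes the number of nodes in its box. Rounds are independent, and each proceeds as follows.

1. Choose independently a uniform source node, a uniform target box, and a uniform first direction (horizontal or vertical).
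2. Follow a shortest route of boxes from the source's box to the target, moving first in the chosen direction and then in the other. Ties, which occur for even $m$, may be broken in any way.
3. Let $S$ consist of the source and one node chosen uniformly and independently from each later box on the route. Replace the values in $S$ by their average.

A route has at most $m$ hops. Hence $|S|\le m+1\le 2m$, and a round costs at most $2m$ messages, counting the return trip.

On the **torus grid**, $m=\sqrt n$ and each box is a single node. The algorithm is then the $(\leftrightarrow,\updownarrow)$-path averaging of [1].

In the **random geometric graph**, the nodes are independent uniform points of the unit torus, joined when their distance is less than $r=\sqrt{c\log n/n}$. The boxes are half-open squares of side $1/m$, where
$$m=\left\lceil\sqrt{n/(\alpha\log n)}\right\rceil,\qquad \alpha\le c/5 .$$
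Nodes in adjacent boxes are at distance less than $\sqrt5/m\le r$, so every hop is an edge of the graph. The algorithm is then the box-path averaging of [1].

### Statement

Let $\bar x$ be the mean of $x$, which every round preserves, and put
$$V(x)=\sum_i(x_i-\bar x)^2 .$$
Let $x(t)$ be the state after $t$ rounds, and let $C(t)$ be the number of messages sent in those rounds. The *consensus time* $T_c$ and the *consensus cost* $\mathcal C_c$ are defined in [1] by the almost sure limits
$$-\frac1{T_c}=\lim_{t\to\infty}\frac{\log\sqrt{V(x(t))}}{t},\qquad
-\frac1{\mathcal C_c}=\lim_{t\to\infty}\frac{\log\sqrt{V(x(t))}}{C(t)} .$$
We bound the upper limits, so we do not need the fact that the limits exist. Logarithms are natural, and $\log0=-\infty$.

**Main Theorem** ([1, Theorems 4 and 5]).

**(a)** *On the torus grid, $T_c=O(\sqrt n)$ and $\mathcal C_c=O(n)$.*

**(b)** *Fix $c>5$ and $1<\alpha\le c/5$. With probability tending to $1$ over the random geometric graph, $T_c=O(\sqrt{n\log n})$ and $\mathcal C_c=O(n)$.*

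Part (b) is stated in [1] for the smaller range $c>10$, $\alpha>2$.

### Earlier proofs

The simplest earlier proof I know is the "travel agency method" of [1]. All numbering below refers to the arXiv version. With $W$ the random matrix of one round, that proof:

- estimates the entries of $\mathbb EW$ by counting routes of each length and comparing sums with integrals;
- excludes negative eigenvalues by Gershgorin's theorem;
- joins every pair of nodes by a two-step path through a midpoint, bounds the congestion of these paths, and applies the Poincaré inequality of Diaconis and Stroock [2];
- repeats the argument for geometric graphs, with an additional scheme for sharing midpoints among unequal boxes and a separate construction for pairs in the same box.

Later accounts such as [3, 4] quote the result. The analysis of a related algorithm with noisy links [5] also uses paths and the Poincaré inequality.

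### What is new

The contribution is the proof. Step 2 below, a three-line computation, replaces the path systems, the congestion bounds, the midpoint allocation and the Poincaré inequality. One crude count of routes suffices, no eigenvalues are used, and both networks are treated together. The only probabilistic tools are Markov's inequality, the union bound and the Borel–Cantelli lemma.

The ingredients have precedents. Step 2 is a weighted form of the complement-graph argument behind Fiedler's bound [6], which says that an $n$-vertex graph of minimum degree $\delta$ has algebraic connectivity at least $2\delta-n+2$. The ideas of prolonging a route at both ends and of conditioning on its boxes, used in Step 1, come from [1]. The identity in Step 3 and the passage from mean-square decay to convergence time are standard [7, 8]. Everything we use is proved here.

## 2. One round contracts the variance

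**Proposition.** *Let $m\ge40$, and let $x'$ be obtained from $x\in\mathbb R^n$ by one round. Then*
$$\mathbb E\,V(x')\le(1-\gamma)V(x),\qquad\text{where}\quad\gamma=\frac{A}{2000\,B}\cdot\frac mn .$$

**Proof.** Call two distinct boxes *near* if their cyclic distance is at most $2m/5$ in each coordinate. Since $m\ge 40$, the number of boxes near a given box is
$$\bigl(2\lfloor 2m/5\rfloor+1\bigr)^2-1\ \ge\ (4m/5-1)^2-1\ \ge\ \tfrac35m^2 .$$
Write $i\sim j$ if the boxes of nodes $i$ and $j$ are near. This relation is symmetric. All sums over pairs below are over ordered pairs.

**Step 1: near nodes often share a route.** Let $i\sim j$ lie in boxes $u$ and $v$. Reflecting the coordinates if necessary, write $v=u+(p,q)$ with $0\le p,q\le2m/5$. For integers $0\le k,l<m/10$, consider the event that

- the source lies in box $u-(k,0)$,
- the target is box $v+(0,l)$, and
- the first direction is horizontal.

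On this event the route makes $p+k$ steps to the right and then $q+l$ steps up, because both numbers are less than $m/2$. So it visits $u$ and $v$. Given the event, the nodes used in these two boxes are independent and uniform, also when one of them is the source. They are therefore $i$ and $j$ with probability $1/(n_in_j)$.

There are at least $m^2/100$ such events. They are disjoint, and each has probability at least $\frac An\cdot\frac1{m^2}\cdot\frac12$. Hence
$$\mathbb P(i,j\in S)\ \ge\ \frac{A}{200\,n}\cdot\frac1{n_in_j}\qquad\text{whenever } i\sim j. \tag{1}$$

**Step 2: near pairs control the variance.** Adding a constant to $x$ changes neither $V(x)$ nor $V(x')$, so assume $\sum_i x_i/n_i=0$. Put $Q=\sum_i x_i^2/n_i$, and note that $Q\ge\frac1B\sum_i x_i^2\ge V(x)/B$.

The weights $1/n_j$ sum to $1$ in each box. Expanding the square therefore gives
$$\sum_{i,j}\frac{(x_i-x_j)^2}{n_in_j}=2m^2Q .$$
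At most $\frac25m^2$ boxes are not near a given box, counting the box itself. By $(x_i-x_j)^2\le2x_i^2+2x_j^2$ and symmetry,
$$\sum_{i\not\sim j}\frac{(x_i-x_j)^2}{n_in_j}\ \le\ 4\sum_i\frac{x_i^2}{n_i}\sum_{j:\,j\not\sim i}\frac1{n_j}\ \le\ \frac85m^2Q .$$
Subtracting,
$$\sum_{i\sim j}\frac{(x_i-x_j)^2}{n_in_j}\ \ge\ \frac25m^2Q\ \ge\ \frac{2m^2}{5B}\,V(x). \tag{2}$$

**Step 3: the loss of variance.** Averaging over $S$ preserves $\bar x$, so
$$V(x)-V(x')=\sum_{i\in S}x_i^2-\frac1{|S|}\Bigl(\sum_{i\in S}x_i\Bigr)^2=\frac1{2|S|}\sum_{i,j\in S}(x_i-x_j)^2 .$$
Use $|S|\le2m$, keep only the near pairs, and take expectations. By (1) and (2),
$$V(x)-\mathbb E\,V(x')\ \ge\ \frac1{4m}\sum_{i\sim j}\mathbb P(i,j\in S)\,(x_i-x_j)^2\ \ge\ \frac1{4m}\cdot\frac A{200\,n}\cdot\frac{2m^2}{5B}\,V(x)=\gamma V(x).\qquad\blacksquare$$

## 3. Proof of the Main Theorem

In both networks $m\ge40$ for large $n$. Iterating the Proposition gives
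$$\mathbb E\,V(x(t))\le e^{-\gamma t}\,V(x(0)). \tag{3}$$
By Markov's inequality, the event $V(x(t))>t^2e^{-\gamma t}V(x(0))$ has probability at most $t^{-2}$. By Borel–Cantelli, it almost surely occurs for only finitely many $t$. Thus, almost surely,
$$\limsup_{t\to\infty}\ \frac1t\log\sqrt{V(x(t))}\le-\frac\gamma2 .$$
Since $C(t)\le2mt$, it follows that
$$T_c\le\frac2\gamma=4000\,\frac BA\cdot\frac nm,\qquad \mathcal C_c\le\frac{4m}\gamma=8000\,\frac BA\,n. \tag{4}$$

**(a)** Take $A=B=1$ and $m=\sqrt n$ in (4).

**(b)** Here $n/m\le\sqrt{\alpha n\log n}$. By (4), it remains to show that, with probability tending to $1$, we can take $A>0$ with $B/A$ bounded. This is the usual Chernoff estimate.

The number $X$ of nodes in a given box is binomial with mean $\lambda=n/m^2=(\alpha+o(1))\log n$. For $z>0$,
$$\mathbb Ez^X=\Bigl(1+\frac{z-1}{m^2}\Bigr)^n\le e^{\lambda(z-1)} .$$
Markov's inequality then gives
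$$\mathbb P\bigl(z^X\ge z^{z\lambda}\bigr)\le e^{-\lambda h(z)},\qquad\text{where } h(z)=1-z+z\log z .$$
We have $h(e)=1$, and $h(z)\to1$ as $z\downarrow0$. Since $\alpha>1$, we can fix $a\in(0,1)$ with $\alpha h(a)>1$. Taking $z=a$ and $z=e$ yields
$$\mathbb P(X\le a\lambda)+\mathbb P(X\ge e\lambda)\le e^{-\lambda h(a)}+e^{-\lambda}=o(1/n).$$
There are at most $n$ boxes. So, with probability tending to $1$, every box contains between $A=a\lambda$ and $B=e\lambda$ nodes. The ratio $B/A=e/a$ depends only on $\alpha$. $\blacksquare$

## 4. Remarks

These remarks are not needed for the proof. The first two show that it also gives the finite-time and spectral bounds of [1].

**Finite time.** Let $0<\epsilon\le 1/2$. By (3), Markov's inequality and $V(x(0))\le\|x(0)\|_2^2$, for $x(0)\neq0$ we have
$$\mathbb P\bigl(\|x(t)-\bar x\mathbf 1\|_2\ge\epsilon\|x(0)\|_2\bigr)\le\epsilon^{-2}e^{-\gamma t}.$$
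This is at most $\epsilon$ once $t\ge3\gamma^{-1}\log\epsilon^{-1}$. The $\epsilon$-averaging time is therefore $O(\sqrt n\,\log\epsilon^{-1})$ in case (a) and $O(\sqrt{n\log n}\,\log\epsilon^{-1})$ in case (b). In both cases $O(n\log\epsilon^{-1})$ messages suffice.

**The spectral gap.** The matrix $W$ is an orthogonal projection fixing $\mathbf 1$. For $x\perp\mathbf 1$ we thus have $x^{\mathsf T}(\mathbb EW)x=\mathbb E\,V(Wx)$. By the Proposition, the eigenvalues of $\mathbb EW$ on $\mathbf 1^\perp$ lie in $[0,1-\gamma]$. Also $\operatorname{tr}(I-W)=|S|-1\le m$. Together these give
$$\frac{A}{2000\,B}\cdot\frac mn\ \le\ 1-\lambda_2(\mathbb EW)\ \le\ \frac m{n-1}.$$
This recovers Lemmas 2 and 4 of [1] and shows that their order is sharp.

**Why nearness is defined coordinatewise.** Lemma 1 in the arXiv version of [1] bounds $\mathbb EW_{ij}$ from below using only the $\ell_1$ distance. Its route count overlooks the constraint that each leg has length at most $m/2$.

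For example, take the grid with $m=2d+1$ and $j=i+(d,1)$. For each first direction, exactly $2d$ routes contain both nodes, and each has more than $d$ nodes. So $\mathbb EW_{ij}\le2/n^2$, whereas that lemma gives order $n^{-3/2}$. This does not affect the theorems of [1]. The pairs used there are within $m/4+1$ in each coordinate, and (1) gives the required order for them.
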